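\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ken}{\mathcal{K}_e^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lattice points in symmetric convex bodies]{The Betke--Henk--Wills lower bound for lattice points in symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice point enumerator, successive minima, subspace concentration, Brunn--Minkowski inequality}
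\subjclass[2020]{52C07, 11H06, 52A40}

\begin{abstract}
Betke, Henk and Wills conjectured in 1993 that an origin-symmetric convex body $K\subset\R^n$ with successive minima $\lambda_1\le\dots\le\lambda_n\le2$ contains at least $\vol(K)\prod_i(1-\lambda_i/2)$ lattice points. We show that this is true for $n\le2$ and false for every $n\ge3$. In all dimensions we prove a corrected inequality with the conjectured first order term. We also show that the worst logarithmic ratio of volume to number of lattice points under the constraint $\lambda_n\le\lambda\le1$ has order $\min\{n,\,n\lambda+n^3\lambda^2\}$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Ken$ is the family of compact convex sets $K\subset\R^n$ with non-empty interior and $K=-K$. We write $\vol$ for Lebesgue measure, $\inter$ and $\cl$ for interior and closure, and $\LE(X)=\#(X\cap\Z^n)$ for the lattice point enumerator. The successive minima of $K\in\Ken$ are
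\[
\lambda_i=\lambda_i(K)=\min\{\lambda>0:\dim(\lambda K\cap\Z^n)\ge i\},\qquad i=1,\dots,n.
\]

Minkowski's second theorem states that $\vol(K)\le\prod_i 2/\lambda_i$. Betke, Henk and Wills \cite{BHW} proposed two inequalities which bring the lattice point enumerator into this circle of ideas. The first is an upper bound on $\LE(K)$ in terms of the minima alone, for which we refer to \cite{AH,Mal,Toi}. The second, \cite[Conjecture 2.2]{BHW}, is our subject.

\smallskip
\begin{center}
\begin{minipage}{0.93\textwidth}
{\em The lower bound conjecture.} If $K\in\Ken$ and $\lambda_n\le2$, then
\begin{equation}\label{eq:conj}
\LE(\inter K)\ge\vol(K)\prod_{i=1}^n\Big(1-\frac{\lambda_i}{2}\Big).
\end{equation}
\end{minipage}
\end{center}
\smallskip

\noindent
Shrinking $K$ slightly shows that it makes no difference whether one writes $\LE(K)$ or $\LE(\inter K)$ here. Equality holds for the boxes $\prod_i[-q_i,q_i]$ with positive integers $q_i$. When all minima equal $1$, the conjecture follows from van der Corput's inequality $\LE(\inter K)\ge2^{-n}\vol(K)$.

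At the other end of the scale there is evidence from Ehrhart theory. For a lattice polytope $P$ and integers $q\to\infty$ one has $\LE(\inter qP)=\vol(P)q^n-g_{n-1}(P)q^{n-1}+O(q^{n-2})$, where $g_{n-1}(P)$ is the second Ehrhart coefficient. Thus the next result is \eqref{eq:conj} to first order along the dilates of $P$.

\begin{theorem}[\cite{HSW}]\label{thm:hsw}
If $P\in\Ken$ is a lattice polytope, then $g_{n-1}(P)\le\vol(P)\sum_i\lambda_i(P)/2$.
\end{theorem}

Its proof contains the subspace concentration inequality for the cone-volume measure of a symmetric polytope. This inequality later became central to the logarithmic Minkowski problem \cite{BLYZ}, and it was extended to dual curvature measures by B\"or\"oczky, Henk and Pollehn \cite{BHP} and by Henk and Pollehn \cite{HP}.

Away from these two extremes less is known.

\begin{theorem}[\cite{FL}]\label{thm:fl}
Inequality \eqref{eq:conj} holds for origin-symmetric lattice polygons. If $K\in\Ken$ and $\sum_i\lambda_i\le2$, then
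\[
\LE(\inter K)\ge\vol(K)\Big(1-\sum_{i=1}^n\frac{\lambda_i}2\Big)^n .
\]
\end{theorem}

The volume--surface area inequality of Bokowski, Hadwiger and Wills \cite{BoHaWi}, applied in a basis of vectors attaining the minima, gives the factor $1-\frac n2(\sum_i\lambda_i^2)^{1/2}$ instead. For equal minima $\lambda\to0$, the relative losses in these two bounds are $n^2\lambda/2$ and $n^{3/2}\lambda/2$, whereas \eqref{eq:conj} predicts $n\lambda/2$. There are also companion conjectures for bodies without symmetry, with $i\lambda_i$ in place of $\lambda_i$, see \cite[Conjecture 2]{FL}. Wang and Xue \cite{WX} recently made progress on them, including the planar case of the lower bound. Their predicted loss is of order $n^2\lambda$.

Our first result decides the conjecture in every dimension.

\begin{theorem}\label{thm:dichotomy}
Inequality \eqref{eq:conj} holds for all $K\in\Ken$ with $\lambda_n\le2$ if and only if $n\le2$.
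\end{theorem}

The main result says what is true instead. Put
\[
\psi(x)=\min\{1,\,x^2\log(2+1/x)\},\qquad x>0 .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $K\in\Ken$ satisfies
\begin{equation}\label{eq:mainB}
\LE(\inter K)\ge\vol(K)\exp\Big(-C\sum_{i=1}^n\min\{1,\,\lambda_i+n^2\lambda_i^2\}\Big)
\end{equation}
and, if $\lambda_n\le2$,
\begin{equation}\label{eq:mainA}
\LE(\inter K)\ge\vol(K)\prod_{i=1}^n\Big(1-\frac{\lambda_i}2\Big)e^{-C\psi(n\lambda_i)}.
\end{equation}
\end{theorem}

So the conjectured first order term is correct for all symmetric convex bodies, with an error that depends only on $n$ and the minima. In particular, \eqref{eq:mainA} contains Theorem~\ref{thm:hsw}. The terms $n^2\lambda_i^2$ cannot be avoided.

\begin{proposition}\label{prop:example}
Let $q\ge n\ge3$ be integers and let
\[
K=\Big\{x\in\R^n:\sum_{i=1}^n\max\{|x_i|-\tfrac12,0\}\le q\Big\}.
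\]
Then all successive minima of $K$ equal $1/(q+\frac12)$, and
\[
\LE(\inter K)\le\vol(K)\exp\Big(-\frac{n^3}{768\,q^2}\Big).
\]
\end{proposition}

For $q=n$ the conjecture therefore fails by a factor exponential in $n$. This example was suggested by the observation of Elkies, Odlyzko and Rush \cite{EOR} that the number of lattice points in a high-dimensional superball can differ exponentially from its volume. Together with Theorem~\ref{thm:main} it determines the worst case up to absolute constants.

\begin{corollary}\label{cor:order}
For $0<\lambda\le1$ let $\delta_n(\lambda)$ be the supremum of $\log\big(\vol(K)/\LE(\inter K)\big)$ over all $K\in\Ken$ with $\lambda_n(K)\le\lambda$. There are absolute constants $c',C'>0$ with
\[
c'\min\{n,\,n\lambda+n^3\lambda^2\}\le\delta_n(\lambda)\le C'\min\{n,\,n\lambda+n^3\lambda^2\}.
\]
Moreover, $\delta_n(\lambda)=(1+o(1))\,n\lambda/2$ as $n^2\lambda\log(2/\lambda)\to0$.
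\end{corollary}

We do not know whether the logarithm in \eqref{eq:mainA} is needed, and we have not tried to make the constants small.

The method is adapted from \cite{HP}, which builds on \cite{BHP}. There $K$ is cut into parallel fibres $K_y$. By symmetry the fibre $K_{\tau y}$, $0\le\tau\le1$, contains $\frac{1+\tau}2K_y+\frac{1-\tau}2(-K_y)$, and a Brunn--Minkowski type inequality designed for the weight at hand compares the weights of the two fibres. Our weight would be the number of lattice points in a fibre, which obeys no such inequality. We replace it by a minorant that does, and we build this minorant one coordinate at a time.

Let $H(x,y)=2xy/(x+y)$ be the harmonic mean, with $H(0,0)=0$. For integers $m,d\ge0$ let $\F(m,d)$ consist of the functions $f$ on $\R^d$ that vanish outside a non-empty bounded open convex set $D_f=-D_f$ and equal $\varphi^m$ on $D_f$, where $\varphi$ is positive, even and concave. For $d=0$ these are positive numbers. For $d\ge1$ put
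\[
Tf(y)=\int_\R H\big(f(t,y),f(t+1,y)\big)\diff t,\qquad y\in\R^{d-1},
\]
and let $\pi$ delete the first coordinate.

\begin{theorem}\label{thm:minorant}
Let $f\in\F(m,d)$, $d\ge1$, and let $0<u<1$ be such that $e_1/(2u)\in\cl D_f$. Then $Tf\in\F(m+1,d-1)$, $D_{Tf}\supseteq(1-u)\pi D_f$, and
\begin{equation}\label{eq:minorant}
\sum_{k\in\Z}f(t+k,y)\ge Tf(y)\qquad\text{for all }t\in\R,\ y\in\R^{d-1}.
\end{equation}
\end{theorem}

If $T$ is applied $n$ times to the indicator function of $\inter K$, a single step may cost a fraction of about $n\lambda_i/2$ of the mass. The main work is to show that these losses do not add up. For this we follow the harmonic mean of the weights of $K_y$ and $K_{\tau y}$ through the iteration.

Section 2 collects some standard facts. In Section 3 we prove Theorem~\ref{thm:minorant} and compare two fibres. Section 4 contains the proofs of Theorem~\ref{thm:main}, Proposition~\ref{prop:example} and Corollary~\ref{cor:order}. Theorem~\ref{thm:dichotomy} is proved in Section 5.

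\section{Preliminaries}

General references are \cite{GL} for the geometry of numbers and \cite{Gar,Sch} for the Brunn--Minkowski inequality. We write $r_\pm=\max\{\pm r,0\}$.

We use the Brunn--Minkowski inequality in the following form. If $\varphi$ is positive and concave on a bounded open convex set $D\subset\R^d$ and $m\ge0$ is an integer, then
\[
y\mapsto\Big(\int_{\{t:(t,y)\in D\}}\varphi(t,y)^m\diff t\Big)^{1/(m+1)}
\]
is concave on $\pi D$.

Since $\tau y=\frac{1+\tau}2y+\frac{1-\tau}2(-y)$, every $f\in\F(m,d)$ satisfies
\begin{equation}\label{eq:radial}
f(\tau y)\ge f(y)\qquad(0\le\tau\le1).
\end{equation}
This is the comparison of fibres described above. By van der Corput's theorem, a bounded origin-symmetric convex set $X\subset\R^d$ contains at least $2^{-d}\vol(X)$ lattice points. Applied to the superlevel sets of $f\in\F(m,d)$, it gives
\begin{equation}\label{eq:vdc}
\sum_{y\in\Z^d}f(y)\ge2^{-d}\int f .
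\end{equation}

The harmonic mean is non-decreasing in both arguments and lies between $\min\{x,y\}$ and $2\min\{x,y\}$. We have $H(x,y)=\frac12(x+y-\chi(x,y))$, where
\[
\chi(x,y)=\frac{(x-y)^2}{x+y}\le|x-y| .
\]
The function $\chi$ is convex and $1$-homogeneous, hence subadditive. Its integral is the triangular discrimination of information theory (see \cite{Top}).

Let $w\ge0$ be a bounded quasiconcave function on $\R$ with bounded support, and let $s>0$. The superlevel sets of $w$ are intervals, so
\begin{equation}\label{eq:tv}
\int|w(t+s)-w(t)|\diff t\le2s\sup w,\qquad
\int\sup_{[t,t+s]}w\diff t=\int w+s\sup w .
\end{equation}
With $I_s(w)=\int H(w(t),w(t+s))\diff t$ it follows that
\begin{equation}\label{eq:loss}
0\le\int w-I_s(w)=\frac12\int\chi\big(w(t),w(t+s)\big)\diff t\le s\sup w .
\end{equation}

Finally, put $\mu(w)=\int w^2/\int w$, with $\mu(0)=0$. If $w$ is log-concave with $\int w>0$, then
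\begin{equation}\label{eq:mu}
\tfrac12\sup w\le\mu(w)\le\sup w .
\end{equation}
Indeed, let $\sup w=1$. The length $\Lambda(s)$ of $\{w>e^{-s}\}$ is concave and non-negative for $s>0$. Hence
\[
\int w^2=\int_0^\infty\Lambda(s/2)e^{-s}\diff s\ge\frac12\int_0^\infty\Lambda(s)e^{-s}\diff s=\frac12\int w .
\]

\section{A Brunn--Minkowski type minorant of lattice sums}

\begin{proof}[Proof of Theorem~\ref{thm:minorant}]
The function $\tilde f(x)=H(f(x-\frac12e_1),f(x+\frac12e_1))$ is even. It is positive exactly on the open convex set $D'=(D_f+\frac12e_1)\cap(D_f-\frac12e_1)$. Since
\[
(1-u)x\pm\tfrac12e_1=(1-u)x+u\,(\pm e_1/(2u)),
\]
we have $(1-u)D_f\subseteq D'$. If $m=0$, then $\tilde f$ is the indicator function of $D'$. If $m\ge1$, then on $D'$ the function $\tilde f^{1/m}$ is the power mean of order $-m$ of two positive concave functions, and so it is concave. As $Tf(y)=\int\tilde f(t,y)\diff t$, the Brunn--Minkowski inequality gives $Tf\in\F(m+1,d-1)$ with $D_{Tf}=\pi D'$.

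For \eqref{eq:minorant} put $w=f(\cdot,y)$. It suffices to show that for every $a\in\R$
\[
\int_{a-1}^aH\big(w(t),w(t+1)\big)\diff t\le w(a).
\]
The set $\{w>0\}$ is an open interval. If it does not contain $a$, the integrand vanishes. Otherwise log-concavity provides a $b\in\R$ with $w(t)\le w(a)e^{b(t-a)}$ for all $t$. The integral is then at most
\[
w(a)\int_{-1}^0\frac{2e^{b}e^{bt}}{1+e^b}\diff t=w(a)\,\frac{\tanh(b/2)}{b/2}\le w(a),
\]
where the quotient is read as $1$ if $b=0$.
\end{proof}

Next we compare the action of $T$ on two fibres. For the rest of this section, $g$ and $h$ are bounded log-concave functions on $\R$ with bounded support and positive integral. The numbers $S\ge1$, $\ell\in[1,2]$ and $c\in[\frac12,1]$ are such that
\begin{equation}\label{eq:dom}
h(t+s)\ge c\,g(t)\qquad\text{for all }t\in\R\text{ and }|s|\le S\ell .
\end{equation}
We put
\[
M=\sup g,\qquad M'=\sup h,\qquad A=I_1(g),\qquad B=I_\ell(h),
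\]
and we assume that $M\le M'$ and $A\le B$. By \eqref{eq:dom}, both $h(t)$ and $h(t+\ell)$ are at least $c$ times the supremum of $g$ over $[t+\ell-S\ell,\,t+S\ell]$. So \eqref{eq:tv} yields
\begin{equation}\label{eq:Bbig}
B\ge c\Big(\int g+SM\Big).
\end{equation}
In particular $B>0$, and we may define
\[
\eta=\frac{B-A}{B+A}\in[0,1],\qquad\alpha=\frac{1+\eta}2,\qquad\beta=\frac{1-\eta}2,
\]
\[
\Psi_\pm(x,y)=\frac{4(\beta y-\alpha x)_\pm^2}{x+y},\qquad\Gamma_\pm=\int\Psi_\pm\big(g(t),h(t)\big)\diff t,
\]
with $\Psi_\pm(0,0)=0$.

By concavity, $H(\int g,\int h)\ge\int H(g,h)$. The next lemma says that the gap in this inequality pays for most of the mass lost in passing from $\int g,\int h$ to $A,B$.

\begin{lemma}\label{lem:fibres}
We have
\[
H(A,B)\ge\int H(g,h)+\tfrac12\Gamma_--5\eta M-4(1-c)M-(M'-M).
\]
\end{lemma}

\begin{proof}
As $\alpha+\beta=1$, for all $x,y\ge0$ we have
\[
2\alpha^2x+2\beta^2y=H(x,y)+\tfrac12\Psi_+(x,y)+\tfrac12\Psi_-(x,y).
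\]
Moreover $\Psi_\pm(A,B)=0$. With $\Delta_g=\int g-A$ and $\Delta_h=\int h-B$ we get
\begin{equation}\label{eq:identity}
H(A,B)=\int H(g,h)+\tfrac12\Gamma_++\tfrac12\Gamma_--2\alpha^2\Delta_g-2\beta^2\Delta_h .
\end{equation}
We bound $\Delta_g$ and $\Delta_h$ in terms of $\Gamma_+$. Put $\gamma=\eta+1-c$. The function
\[
\Psi_+(x,y)=\big((1-\eta)y-(1+\eta)x\big)_+\Big(\frac{y-x}{y+x}-\eta\Big)_+
\]
is non-increasing in $x$ and non-decreasing in $y$. Hence, whenever $g(t)\le x\le z$ and $h(t)\ge cz$,
\begin{equation}\label{eq:pointwise}
\begin{split}
\Psi_+\big(g(t),h(t)\big)\ge\Psi_+(x,cz)&\ge\frac{\big(z-x-\gamma(x+z)\big)_+^2}{x+z}\\
&\ge\chi(x,z)-2\gamma(z-x).
\end{split}
\end{equation}

First take $x=g(t)$ and $z=\max\{g(t-1),g(t),g(t+1)\}$. By quasiconcavity, at most one of $g(t\pm1)$ exceeds $g(t)$. So on integrating \eqref{eq:pointwise}, each pair $\{t,t+1\}$ on which $g$ is not constant is counted exactly once, at the point with the smaller value. By \eqref{eq:tv} and \eqref{eq:loss} we obtain $\Gamma_+\ge2\Delta_g-4\gamma M$, that is,
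\begin{equation}\label{eq:Dg}
\Delta_g\le\tfrac12\Gamma_++2\gamma M .
\end{equation}

Now let $w=\min\{h/c,M\}$. By \eqref{eq:dom}, $w=M$ on some interval $(t^*-\ell,t^*+\ell)$. Thus $w(t+\ell)\ge w(t)$ for $t<t^*$, and $w(t-\ell)\ge w(t)$ for $t>t^*$. Take $z=w(t)$ and $x=\min\{w(t-\ell),w(t),w(t+\ell)\}$, which is at least $g(t)$. This time each pair $\{t,t+\ell\}$ is counted once at the point with the larger value, and \eqref{eq:pointwise} gives
\[
\Gamma_+\ge\int\chi\big(w(t),w(t+\ell)\big)\diff t-4\gamma\ell M .
\]
We have $h=cw+(h-cM)_+$. The subadditivity of $\chi$, together with \eqref{eq:loss} and $\ell\le2$, yields
\begin{equation}\label{eq:Dh}
\Delta_h\le\tfrac12\Gamma_++4\gamma M+2(M'-cM).
\end{equation}

Finally, $2\alpha^2\le\frac12+\frac32\eta$, $2\beta^2\le\frac12$ and $\Delta_g\le M$. So \eqref{eq:Dg} and \eqref{eq:Dh} give
\[
2\alpha^2\Delta_g+2\beta^2\Delta_h\le\tfrac12\Gamma_++3\gamma M+(M'-cM)+\tfrac32\eta M .
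\]
Inserting this in \eqref{eq:identity} proves the lemma.
\end{proof}

It remains to express $\eta M$ by differences that nearly cancel on integration over all fibres. Put $S_0=20000$ and
\[
\Phi(x,y)=x\log(1+y/x),\qquad\Theta(x,y)=\min\{x,\,2y/S_0\},
\]
with $\Phi(0,y)=0$. Both functions are concave, $1$-homogeneous and non-decreasing in each variable on $\R_{\ge0}^2$.

\begin{lemma}\label{lem:eta}
We have
\begin{equation}\label{eq:eta1}
\eta M\le3\big(\Phi(M,B)-\Phi(M,A)\big).
\end{equation}
If $S=S_0$, then also
\begin{equation}\label{eq:eta2}
\begin{split}
\eta M\le\tfrac1{10}\Gamma_-&+2\big(\mu(h)-\mu(g)\big)+6(M'-M)\\
&+(1-c)M+5\big(\Theta(M,B)-\Theta(M,A)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Bbig}, $M+B\le3B$. Hence
\[
\eta\le\frac{B-A}B\le3\,\frac{B-A}{M+B}\le3\log\frac{M+B}{M+A},
\]
which is \eqref{eq:eta1}.

Let $S=S_0$. Put $G=\int g$, $L=G/M$ and $\kappa=B/A\in[1,\infty]$, and let
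\[
\kappa'=\min\{\kappa,4\},\qquad W=\int(\kappa'g-h)_+ .
\]
Where $h\le\kappa'g$, we have $\alpha g-\beta h\ge\frac15(\kappa'g-h)$ and $g+h\le5g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:W}
\Gamma_-\ge\frac4{125}\int_{\{g>0\}}\frac{(\kappa'g-h)_+^2}g\ge\frac{W^2}{32\,G}.
\end{equation}

{\em Case 1: $\kappa\le4$.} Then $2\eta\le\kappa-1\le5\eta$. From \eqref{eq:Bbig} and $A\le G$ we get $\kappa\ge c(1+S_0/L)$. Therefore $L\ge1$ and
\begin{equation}\label{eq:long}
S_0/L\le(\kappa-c)/c\le10\eta+2(1-c).
\end{equation}
The pointwise inequality $h^2\ge\kappa^2g^2-2\kappa g(\kappa g-h)_+$ gives $\int h^2\ge\kappa^2\int g^2-2\kappa MW$, and \eqref{eq:loss} gives $\int h\le B+2M'\le\kappa G+2M'$. Hence
\[
\mu(h)\ge\kappa\mu(g)\Big(1-\frac{2M'}{\kappa G}\Big)-\frac{2MW}G\ge\kappa\mu(g)-\frac{2M'}L-\frac{2W}L .
\]
By \eqref{eq:mu}, $(\kappa-1)\mu(g)\ge\eta M$. By \eqref{eq:W},
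\[
2W/L\le2\sqrt{32\,\Gamma_-M/L}\le\tfrac1{20}\Gamma_-+640M/L .
\]
Since $L\ge1$, we arrive at
\[
\eta M\le\mu(h)-\mu(g)+\tfrac1{20}\Gamma_-+2(M'-M)+642M/L .
\]
By \eqref{eq:long}, the last term is at most $\frac12\eta M+\frac12(1-c)M$, and \eqref{eq:eta2} follows.

{\em Case 2: $\kappa>4$.} Since $\eta\le1$ and $\mu(h)-\mu(g)\ge-M$, it suffices to prove
\[
3M\le\tfrac1{10}\Gamma_-+6(M'-M)+5\big(\Theta(M,B)-\Theta(M,A)\big).
\]
All three terms on the right are non-negative, and the claim is clear if $M'\ge\frac32M$. Otherwise \eqref{eq:mu} gives
\[
MW\ge\int g(4g-h)\ge2MG-M'G\ge\tfrac12MG,
\]
so $\Gamma_-\ge G/128$ by \eqref{eq:W}. This suffices if $L\ge3840$. If $L<3840$, then $\Theta(M,A)\le2G/S_0<\frac25M$, whereas $\Theta(M,B)=M$ by \eqref{eq:Bbig}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $f\in\F(m,d)$ and $0<\tau\le1$ put
\[
R_\tau(f)=\int_{\R^d}H\big(f(y),f(\tau y)\big)\diff y .
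\]
For $d=0$ this means $R_\tau(f)=f$. By \eqref{eq:radial},
\begin{equation}\label{eq:Rmono}
\int f\le R_\tau(f)\le R_{\tau'}(f)\le2\int f\qquad(0<\tau'\le\tau\le1).
\end{equation}
Unlike $\int f$, the quantity $R_\tau(f)$ changes little under $T$.

\begin{lemma}\label{lem:step}
Let $f\in\F(m,d)$ with $d\ge1$ and $n=m+d\ge2$. Let $S\in\{1,S_0\}$, and let $u>0$ satisfy $nSu\le\frac14$ and $e_1/(2u)\in\cl D_f$. Then, with $\tau=1-2Su$ and $C_1=846\,S_0$,
\[
R_\tau(Tf)\ge(1-Su)\big(1-C_1\varepsilon_S(nu)\big)R_\tau(f),
\]
where $\varepsilon_1(x)=x^2\log(1/x)$ and $\varepsilon_{S_0}(x)=x^2$.
\end{lemma}

\begin{proof}
Put $F=Tf$, $I=\int f$ and $M(y)=\sup_tf(t,y)$. Since $\pm e_1/(2u)\in\cl D_f$, concavity gives for $0<\rho<1$
\begin{equation}\label{eq:cone}
f(\rho t+s,\rho y)\ge\rho^mf(t,y)\qquad\text{whenever }|s|\le\frac{1-\rho}{2u}.
\end{equation}
Thus $\int f(t,\rho y)\diff t\ge\rho^m(1-\rho)M(y)/u$. Integrating over $y\in\R^{d-1}$ and choosing $\rho=1-1/n$, we find
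\begin{equation}\label{eq:intM}
\int M\le\frac{u\,I}{\rho^{n-1}(1-\rho)}\le3nu\,I .
\end{equation}

Fix $y$ with $M(y)>0$, and put
\[
g(t)=f(t,y),\qquad h(t)=f(\tau t,\tau y),\qquad\ell=1/\tau,\qquad c=\tau^m .
\]
As $\tau^n\ge1-2nSu\ge\frac12$, we have $\ell\le2$, $c\ge\frac12$ and $1-c\le2nSu$. Condition \eqref{eq:dom} is \eqref{eq:cone} with $\rho=\tau$. In the notation of Section 3,
\[
M=M(y),\qquad M'=M(\tau y),\qquad A=F(y),\qquad B=F(\tau y)/\tau .
\]
Applying \eqref{eq:radial} to $f$ and to $F$ shows that $M\le M'$ and $A\le\tau B$. So the lemmas of Section 3 apply. Moreover,
\begin{equation}\label{eq:firstorder}
H\big(F(y),F(\tau y)\big)=\frac{\tau A+\tau B}{A+\tau B}\,H(A,B)\ge\frac{1+\tau}2\,H(A,B),
\end{equation}
and $(1+\tau)/2=1-Su$.

For an integrable function $p\ge0$ on $\R^{d-1}$ write $\partial p(y)=\tau^{-1}p(\tau y)-p(y)$. Then
\begin{equation}\label{eq:partial}
\int\partial p=(\tau^{-d}-1)\int p\le4nSu\int p .
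\end{equation}
We use this for $M$ and for
\[
\Phi_0=\Phi(M,F),\qquad\Theta_0=\Theta(M,F),\qquad\mu_0(y)=\mu\big(f(\cdot,y)\big).
\]
By monotonicity and homogeneity,
\[
\Phi(M,B)-\Phi(M,A)\le\partial\Phi_0(y),\qquad\Theta(M,B)-\Theta(M,A)\le\partial\Theta_0(y).
\]
Also $M'-M\le\partial M(y)$ and $\mu(h)-\mu(g)=\mu_0(\tau y)-\mu_0(y)\le\partial\mu_0(y)$. Combining \eqref{eq:firstorder} with Lemmas~\ref{lem:fibres} and~\ref{lem:eta}, we obtain
\begin{equation}\label{eq:perfibre}
H\big(F(y),F(\tau y)\big)\ge(1-Su)\Big(\int H\big(f(t,y),f(\tau t,\tau y)\big)\diff t-E(y)\Big),
\end{equation}
where
\[
E=\begin{cases}
15\,\partial\Phi_0+\partial M+4(1-c)M&\text{if }S=1,\\
10\,\partial\mu_0+25\,\partial\Theta_0+31\,\partial M+9(1-c)M&\text{if }S=S_0 .
\end{cases}
\]
If $M(y)=0$, then the integral in \eqref{eq:perfibre} vanishes and $E(y)\ge0$. So \eqref{eq:perfibre} holds for all $y$.

Put $x=nu\le\frac14$. Jensen's inequality, \eqref{eq:intM} and $\int F\le I$ give
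\[
\int\Phi_0\le\Phi(3xI,I)\le3x\log(1/x)\,I .
\]
Hence for $S=1$, by \eqref{eq:intM} and \eqref{eq:partial},
\[
\int E\le\big(180x^2\log(1/x)+36x^2\big)I\le216\,\varepsilon_1(x)\,I .
\]
For $S=S_0$ we use $\mu_0,\Theta_0\le M$ and get
\[
\int E\le(66\cdot4+18)S_0x\int M\le846\,S_0x^2I .
\]
Now integrate \eqref{eq:perfibre} and use $I\le R_\tau(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An open interval of length $a$ contains at least $a-1$ integers. Together with \eqref{eq:vdc} this settles $n=1$, so let $n\ge2$. Fix an absolute constant $c_0\in(0,1/(4S_0)]$ with $C_1\varepsilon_1(c_0)\le\frac12$, and let $k$ be the number of indices $i$ with $n\lambda_i\le c_0$.

Choose linearly independent lattice vectors $v_i\in\lambda_iK$, $i\le k$, and let $V$ be their span. Add lattice vectors $v_{k+1},\dots,v_n$ whose classes form a basis of $\Z^n/(\Z^n\cap V)$. We pass to coordinates with respect to $v_1,\dots,v_n$, and we put $\iota=|\det(v_1,\dots,v_n)|$. The original lattice becomes a union of $\iota$ cosets $\Z^n+t$ with $t\in\R^k\times\{0\}$. The body $K$ becomes a body $K'$ of volume $\vol(K)/\iota$ that contains $e_i/\lambda_i$ for $i\le k$.

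For $j\le k$ put
\[
s_j=1-\frac12\sum_{i\le j}\lambda_i,\qquad u_j=\frac{\lambda_j}{2s_{j-1}}\quad(j\ge1).
\]
Then $s_j=(1-u_j)s_{j-1}$, the $u_j$ are non-decreasing, and
\begin{equation}\label{eq:uj}
u_j\le\tfrac12\lambda_j(1+n\lambda_j)\le\lambda_j .
\end{equation}
Let $f_0\in\F(0,n)$ be the indicator function of $\inter K'$, and let $f_j=Tf_{j-1}$. By induction, Theorem~\ref{thm:minorant} shows that $f_j\in\F(j,n-j)$ and $D_{f_j}\supseteq s_j\pi^j(\inter K')$. Indeed, this inclusion for $j-1$ places the first unit vector, divided by $2u_j$, in $\cl D_{f_{j-1}}$, which is the hypothesis needed for step $j$.

Applying \eqref{eq:minorant} $k$ times to each coset, we obtain
\[
\LE(\inter K)\ge\iota\sum_{y\in\Z^{n-k}}f_k(y).
\]
By \eqref{eq:vdc} and \eqref{eq:Rmono}, the sum is at least $4^{k-n}R_\tau(f_k)$ for every $\tau\in(0,1]$. For $k=n$ this holds trivially.

Let $S\in\{1,S_0\}$ and $\tau_j=1-2Su_j$, and put $\tau_0=1$. The $\tau_j$ are non-increasing. So Lemma~\ref{lem:step} and \eqref{eq:Rmono} give for $1\le j\le k$
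\[
R_{\tau_j}(f_j)\ge(1-Su_j)\big(1-C_1\varepsilon_S(nu_j)\big)R_{\tau_{j-1}}(f_{j-1}).
\]
We have $R_1(f_0)=\vol(K)/\iota$, and $\varepsilon_S$ is increasing and at most $1/(2C_1)$ on $(0,c_0]$. Therefore
\begin{equation}\label{eq:final}
\LE(\inter K)\ge4^{k-n}\vol(K)\prod_{j=1}^k(1-Su_j)\,e^{-2C_1\varepsilon_S(n\lambda_j)} .
\end{equation}
For $S=S_0$ we use $1-S_0u_j\ge e^{-2S_0\lambda_j}$. For $S=1$ we use
\[
1-u_j\ge(1-\lambda_j/2)(1-n\lambda_j^2),
\]
which follows from \eqref{eq:uj}. For $i>k$, both $\psi(n\lambda_i)$ and $\min\{1,n^2\lambda_i^2\}$ are bounded below by a positive absolute constant, and this accounts for the factor $4^{k-n}$. So \eqref{eq:final} gives \eqref{eq:mainB} and \eqref{eq:mainA}.
\end{proof}

When $n\ge2$ and $\lambda_n\le c_0/n$, the proof does not use \eqref{eq:vdc}, and both bounds hold for every translate of $K$. We turn to their optimality.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
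The body $K$ contains the points $(q+\frac12)e_i$ and lies in $[-q-\frac12,q+\frac12]^n$. This gives its successive minima. Sorting the points of $K$ by the number $j$ of coordinates with $|x_i|>\frac12$, we find
\[
\vol(K)=\sum_{j=0}^nw_j,\qquad w_j=\binom nj\frac{(2q)^j}{j!}.
\]
An interior lattice point with exactly $j$ non-zero coordinates satisfies $\sum_i|x_i|\le q+\frac{j-1}2$. So the number of such points is at most
\[
\binom nj\frac{2^j}{j!}\prod_{i=1}^j(q+d_i),\qquad d_i=\frac{j+1}2-i .
\]
The $d_i$ are symmetric about $0$, and $\sum_id_i^2=j(j^2-1)/12$. Hence
\[
\prod_{i=1}^j(q+d_i)=q^j\prod_{i=1}^j\Big(1-\frac{d_i^2}{q^2}\Big)^{1/2}\le q^je^{-\xi_j},\qquad\xi_j=\frac{j(j^2-1)}{24q^2}.
\]
Thus $\LE(\inter K)\le Z$, where $Z=\sum_jw_je^{-\xi_j}$. With the probabilities $p_j=w_je^{-\xi_j}/Z$, Jensen's inequality gives
\[
\frac{\vol(K)}{Z}=\sum_jp_je^{\xi_j}\ge\exp\Big(\sum_jp_j\xi_j\Big).
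\]
Let $J=\lceil n/2\rceil\ge2$. For $j<J$ we have
\[
\frac{w_{j+1}}{w_j}=\frac{2q(n-j)}{(j+1)^2}\ge2,\qquad\xi_{j+1}-\xi_j\le\frac18 ,
\]
so $p_0\le\dots\le p_J$. Since the $\xi_j$ are non-decreasing, it follows that
\[
\sum_{j=0}^np_j\xi_j\ge\frac1{J+1}\sum_{j=0}^J\xi_j=\frac{(J+2)J(J-1)}{96q^2}\ge\frac{n^3}{768q^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds let $q=\lceil1/\lambda\rceil\le2/\lambda$. The cube $[-q,q]^n$ shows that
\[
\delta_n(\lambda)\ge-n\log\Big(1-\frac1{2q}\Big)\ge\frac n{2q}.
\]
This completes the asymptotic statement, and it suffices if $n\le2$ or $q\le2$. If $q\ge n\ge3$, Proposition~\ref{prop:example} gives in addition $\delta_n(\lambda)\ge n^3\lambda^2/3072$. If $3\le q<n$, take the product of $\lfloor n/q\rfloor$ copies of the $q$-dimensional body from that proposition with a cube $[-q,q]^{n-q\lfloor n/q\rfloor}$. This gives $\delta_n(\lambda)\ge\lfloor n/q\rfloor q/768\ge n/1536$.
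\end{proof}

\section{The conjecture in its original form}

We first disprove \eqref{eq:conj} for $n\ge3$.

\begin{proposition}\label{prop:three}
Let $n\ge3$, let
\[
P=\{x\in\R^3:|x_1+x_2|,\,|x_1+x_3|,\,|x_2+x_3|\le2\},
\]
and let $K=P\times[-1,1]^{n-3}$. Then the left hand side of \eqref{eq:conj} equals $13$ and the right hand side equals $27/2$.
\end{proposition}

\begin{proof}
The map $x\mapsto(x_1+x_2,x_1+x_3,x_2+x_3)$ takes $P$ to $[-2,2]^3$. It takes $\Z^3$ to the lattice of integer vectors with even coordinate sum, which has determinant $2$. So $\vol(P)=32$. The interior lattice points correspond to the origin and the twelve vectors in $\{-1,0,1\}^3$ with exactly one zero, and all three minima of $P$ equal $\frac12$. We have $32\cdot(3/4)^3=27/2$. A factor $[-1,1]$ doubles the volume, adds a minimum equal to $1$ and leaves the number of interior lattice points unchanged.
\end{proof}

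In the plane we can afford no loss, and we use the following sampling inequality in place of \eqref{eq:minorant}.

\begin{lemma}\label{lem:sampling}
Let $p\ge1$, $\delta=\lceil p\rceil-p$ and $0\le\gamma\le\min\{\delta,2(1-\delta)\}$. Let $w\colon[0,p]\to\R_{\ge0}$ be continuous, concave and non-increasing, with mean value $\bar w$. Then
\[
\sum_{1\le k<p}w(k)\ge(p-1)\bar w+\gamma\Big(\bar w-\frac{w(0)}2\Big).
\]
\end{lemma}

\begin{proof}
The inequality is linear in $w$. Also, $w$ is a bounded pointwise limit on $[0,p)$ of non-negative combinations of the functions $\min\{b,p-t\}$, $0<b\le p$. So we may assume that $w$ is one of them.

Let $\fr$ denote the fractional part, and put $\epsilon=\fr(b+\delta)$ and $Y=b(p-b)/p$. Then $\bar w=(b+Y)/2$, $w(0)=b$ and
\begin{align*}
\sum_{1\le k<p}w(k)&=\int_0^b\big(\lceil p-y\rceil-1\big)\diff y=\int_0^b\big(p-1-y+\fr(y+\delta)\big)\diff y\\
&=(p-1)\bar w+\tfrac12\big(Y+\delta(1-\delta)-\epsilon(1-\epsilon)\big).
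\end{align*}
Thus we have to show that
\begin{equation}\label{eq:saw}
(1-\gamma)Y+\delta(1-\delta)\ge\epsilon(1-\epsilon).
\end{equation}
If $b+\delta<1$, then
\[
\epsilon(1-\epsilon)-\delta(1-\delta)=b(1-2\delta-b)\le(1-\delta)\,b(1-b)\le(1-\gamma)Y .
\]
If $b+\delta\ge1$, we may assume $\epsilon>0$. Then $b\ge\epsilon$ and $p-b=\lceil p\rceil-(b+\delta)\ge1-\epsilon$. Since $1/Y=1/b+1/(p-b)$, we get $Y\ge\epsilon(1-\epsilon)$. Now \eqref{eq:saw} follows from $\gamma\epsilon(1-\epsilon)\le\gamma/4\le\delta(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The case $n=1$ is clear, and Proposition~\ref{prop:three} covers $n\ge3$. Let $n=2$ and put $a=2/\lambda_1$ and $r=1/\lambda_2$, so that $a\ge2r\ge1$. We have to show that $\LE(\inter K)\ge Q$, where
\[
Q=\Big(1-\frac1a\Big)\Big(1-\frac1{2r}\Big)\vol(K).
\]
After a unimodular transformation, $e_1\in\lambda_1K$. Let $g(t)$ be the length of $K\cap\{x_2=t\}$. It is even and concave on an interval $[-b,b]$, with $g(0)=a$. There is a lattice vector $v=(v_1,v_2)$ with $v_2\ge1$ and $rv\in K$, whence $b\ge rv_2$.

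If $r\le1$, Minkowski's second theorem gives
\[
Q\le(a-1)(2r-1)\le a-1\le\LE(\inter K).
\]
So let $r>1$. Put
\[
w=g-1,\qquad p=\sup\{t\in[0,b]:g(t)>1\},\qquad\nu=\frac1{p(a-1)}\int_0^pw .
\]
By concavity, $p\ge b(1-1/a)\ge b/2$ and $\frac12\le\nu\le1$. Counting row by row, we have $\LE(\inter K)\ge N$, where
\begin{equation}\label{eq:rows}
N=a-1+2\sum_{1\le k<p}w(k)\ge(a-1)\big(2p\nu-(2\nu-1)\big).
\end{equation}
The inequality in \eqref{eq:rows} is Lemma~\ref{lem:sampling} with $\gamma=0$ if $p\ge1$, and it is trivial if $p<1$.

Next we estimate $Q$. We have
\[
\vol(K)=2p\nu a+X,\qquad X=2p(1-\nu)+2\int_p^bg .
\]
If $p<b$, then $g(p)=1$, and there is a $\sigma\ge(a-1)/p$ with $g(t)\le1-\sigma(t-p)$ on $[0,b]$. Consequently $b-p\le1/\sigma$ and $2\int_p^bg\le1/\sigma$. Integrating $w(t)\le\min\{a-1,\sigma(p-t)\}$ over $[0,p]$ gives
\begin{equation}\label{eq:sigma}
(a-1)/\sigma\le2p(1-\nu).
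\end{equation}
So $(1-1/a)X\le2p(1-\nu)$, and this also holds if $p=b$. Using $2r\le a$ twice, we obtain
\[
\frac Q{a-1}\le2p\nu\Big(1-\frac1{2r}\Big)+\frac{2p(1-\nu)}a\le2p\nu-\frac pr(2\nu-1).
\]
With $\gamma=1-p/r$, comparison with \eqref{eq:rows} shows that we are done if $p\ge r$, and that otherwise it suffices to improve the lower bound in \eqref{eq:rows} by
\[
\Delta=(a-1)(2\nu-1)\gamma .
\]

Let $p<r$. Then $p<b$ and $r-p\le1/\sigma$, so by \eqref{eq:sigma}
\[
\Delta\le2(2\nu-1)(1-\nu)\le\tfrac14 .
\]
Also $b\le2p<2r$, which forces $v_2=1$. Let $k_0=\lceil r\rceil-1\ge1$. The points $\pm k_0v$ are interior lattice points in the rows $x_2=\pm k_0$. If $k_0\ge p$ or $w(k_0)\le\frac12$, then these two rows contribute at least $1$ more than was counted in $N$, which is enough.

In the remaining case $k_0<p<r\le k_0+1$ and $w(k_0)>\frac12$. With $\delta=k_0+1-p$ we have $\frac12<w(k_0)\le\sigma(1-\delta)$, and therefore
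\[
\gamma\le r-p\le\min\{\delta,1/\sigma\}\le\min\{\delta,2(1-\delta)\}.
\]
Lemma~\ref{lem:sampling} with this $\gamma$ improves the lower bound in \eqref{eq:rows} by $2\gamma(a-1)(\nu-\frac12)=\Delta$.
\end{proof}

\end{document}
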